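\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
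\newcommand{\THH}{\mathrm{THH}}
\newcommand{\bTHH}{\overline{\mathrm{THH}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\HPp}{\mathrm{HP}^{\mathrm{poly}}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}

\title{Completeness of de-completed cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55, 16E40, 14F30, 13D03}
\keywords{cyclic homology, de-completion, Segal conjecture, B\"okstedt periodicity, regular rings}

\begin{abstract}
Mao proved that polynomial periodic cyclic homology and its topological analogue agree $p$-adically with the usual theories for smooth and bounded DG-categories.

We weaken both hypotheses. For a DG-category which is only bounded above, B\"okstedt periodicity with coefficients is equivalent to the Segal conjecture with coefficients. The comparison follows whenever the weak Hochschild dimension is finite. We also prove versions for dualizable categories and for categories with a Noetherian $t$-structure, such as coherent sheaves on singular schemes.

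For a commutative Noetherian ring we determine exactly when the comparison holds. The topological assembly map is an equivalence if and only if, at every prime containing $p$, the ring is regular and its residue field has finite $p$-rank.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the question of when the de-completed cyclic theories of \cite{Mao24} coincide with their classical counterparts. We extend the comparison theorem of that paper well beyond smooth and bounded categories, and we obtain a necessary and sufficient condition for commutative Noetherian rings. We first recall the problem.

Derived de Rham cohomology in characteristic $p$ is Hodge-complete for smooth algebras, but not in general \cite{Bha12}. Its noncommutative analogue is Kaledin's polynomial periodic cyclic homology $\HPp$, and Hodge completion corresponds to an \emph{assembly map} $\HPp\to\HP$. Kaledin \cite{Kal18} compared the two theories for smooth and bounded DG-algebras over a field of characteristic $p$. Mao \cite{Mao24} gave an equivariant definition of $\HPp$, together with a de-completion $(-)^{\eta}$, relative to $\THH(\Z)$, of Borel completion $(-)^h$. His comparison theorem says that, for a smooth DG-algebra $\cA$ over $\Z$ with bounded homology, the assembly maps
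\begin{align}
\HPp(\cA/\Z)&\longrightarrow \HP(\cA/\Z),\label{eq:HP}\\
\THH(\cA)^{\eta}&\longrightarrow \THH(\cA)^h\label{eq:Borel}
\end{align}
are $p$-adic equivalences for every prime $p$. The sequel \cite{Mao25} asks when such a completeness holds in general.

Both maps are controlled by the Frobenius. Let $\mu\in\pi_{2p}(\THH(\Z)/p)$ be B\"okstedt's class. For a bimodule $M$, the Frobenius
\[
\varphi_M\colon \THH(\cA;M)\longrightarrow \THH(\cA;M^{\otimes_\cA p})^{tC_p}
\]
induces an assembly map with coefficients
\[
\alpha_M\colon (\THH(\cA;M)/p)[\mu^{-1}]\longrightarrow \THH(\cA;M^{\otimes_\cA p})^{tC_p}/p.
\]
The map \eqref{eq:Borel} is a $p$-adic equivalence exactly when $\alpha_\cA$ is an equivalence, and \eqref{eq:HP} is one exactly when $\alpha_{\cA\otimes_\Z\Fp}$ is (Lemma~\ref{lem:dictionary}). The \emph{Segal conjecture} for $M$ is the stronger assertion that $\varphi_M/p$ is an equivalence in large degrees. It forces $\mu$ to act invertibly in large degrees, a condition which involves neither the Frobenius nor the Tate construction. Our first result is that this condition, imposed for all coefficients, is also sufficient.

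\begin{theorem}[Theorem~\ref{thm:iff}]\label{thm:A}
Let $\cA$ be a DG-category such that $\cA/p$ is homologically bounded above. The following are equivalent.
\begin{enumerate}
\item For every bounded above bimodule $M$, multiplication by $\mu$ is bijective on $\pi_i(\THH(\cA;M)/p)$ for $i\gg0$.
\item Every bounded above bimodule satisfies the Segal conjecture.
\end{enumerate}
When they hold, the assembly map \eqref{eq:Borel} is a $p$-adic equivalence.
\end{theorem}

A smooth DG-category has finite \emph{weak Hochschild dimension}, meaning that the Tor-amplitude of its diagonal bimodule is bounded above. The following consequence therefore contains Mao's theorem.

\begin{theorem}[Corollary~\ref{cor:dim}]\label{thm:A2}
Let $\cA$ be a DG-category such that $\cA\otimes_\Z\Fp$ has homology in degrees $\le a$ and has weak Hochschild dimension $\le d$ over $\Fp$. Then \eqref{eq:HP} and \eqref{eq:Borel} are $p$-adic equivalences, and the fiber of $\varphi_\cA/p$ lies in degrees $\le a+d-2$.
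\end{theorem}

No finite generation and no lower bound are needed. The theorem applies, for instance, to the group ring of any group of finite homological dimension, and to the cochain algebra of any connected space. The remaining boundedness assumption is optimal in the following sense: for a smooth DG-algebra $R$, the map $\alpha_M$ is an equivalence for all perfect $M$ if and only if $R/p$ is bounded above (Proposition~\ref{prop:sharp}).

We also treat general bases (Proposition~\ref{prop:base}). A question in \cite[\S4]{Mao24} asks for a version for dualizable categories. Theorem~\ref{thm:dualizable} gives one, with boundedness formulated in terms of compact morphisms.

Theorem~\ref{thm:A} comes from a relative statement, which can be combined with d\'evissage along a $t$-structure (Theorem~\ref{thm:heart}). Recall that the \emph{$p$-rank} of a field $\kappa$ of characteristic $p$ is $\dim_\kappa\Omega^1_{\kappa/\Fp}$.

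\begin{theorem}[Corollary~\ref{cor:coh}]\label{thm:B}
Let $X$ be a Noetherian scheme whose residue fields of characteristic $p$ have $p$-rank $\le d$. Then \eqref{eq:Borel} is a $p$-adic equivalence for $D^b_{\mathrm{coh}}(X)$, and the fiber of the Frobenius modulo $p$ lies in degrees $\le d-2$. If $X=\operatorname{Spec}R$, the same holds for the bounded derived category of finitely generated modules over any module-finite $R$-algebra.
\end{theorem}

Here the singularities are arbitrary. For perfect complexes, on the contrary, every singularity of an affine scheme in characteristic $p$ is an obstruction.

\begin{theorem}[Theorem~\ref{thm:converse}]\label{thm:C}
Let $R$ be a commutative Noetherian ring.
\begin{enumerate}
\item The map \eqref{eq:Borel} for $R$ is a $p$-adic equivalence if and only if, for every prime $\fp\ni p$, the ring $R_\fp$ is regular and $\kappa(\fp)$ has finite $p$-rank.
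\item The map \eqref{eq:HP} for $R$ is a $p$-adic equivalence if and only if $R$ is $p$-torsion-free and $R/pR$ is regular with residue fields of finite $p$-rank.
\end{enumerate}
\end{theorem}

In particular, for a finitely generated commutative ring $R$, the map \eqref{eq:HP} is an equivalence after profinite completion if and only if $R$ is smooth over $\Z$.

\begin{remark}
The Segal conjecture is known for regular rings which are $F$-finite modulo $p$ \cite[\S5]{Mat22}, and more generally for $F$-smooth rings under a finiteness condition on the cotangent complex \cite{Mao25}. Bhatt--Mathew \cite{BM23} proved that a $p$-complete Noetherian ring is $F$-smooth if and only if it is regular. Their condition requires quasisyntomicity and a bound on the divided Frobenius maps, in addition to Nygaard completeness. The main content of Theorem~\ref{thm:C} is that completeness in the sense of \eqref{eq:Borel}, with no bound of any kind, already forces regularity.
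\end{remark}

\begin{remark}
The idea of using exactness in $M$ to reduce to free bimodules is taken from \cite{LT16,Kal18,Law21,Mao24}. A bound on the homological dimension of bimodules already appears, for ordinary algebras over a field, in \cite{Kal08}. The additional ingredient in Theorem~\ref{thm:A} is that the Frobenius does not see the linear structure. It is thus enough to find a bimodule of finite Tor-amplitude which has the diagonal as a retract \emph{over the sphere} (Construction~\ref{cons:sharp}).
\end{remark}

\begin{notation}
We fix a prime $p$, possibly $2$. Gradings are homological, tensor products are derived, and $X/x$ denotes the cofiber of $x$. A DG-category is a small $\Z$-linear category, not necessarily pretriangulated; a DG-algebra is one with a single object. By Morita invariance, hypotheses need only be checked on a set of generators. Bimodules over a DG-category are $\Z$-linear unless they are called \emph{spectral}.

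We write $X\le n$ if $\pi_iX=0$ for $i>n$. For a module over a category, this refers to all of its values, and \emph{bounded above} means $\le n$ for some $n$. A left $\cB$-module $M$ has \emph{Tor-amplitude $\le n$} if $N\otimes_\cB M\le n$ for every right module $N\le0$. A $k$-linear category $\cA$ has \emph{weak Hochschild dimension $\le d$} if it has Tor-amplitude $\le d$ over $\cA^e=\cA\otimes_k\cA^{\mathrm{op}}$. We often use that
\begin{equation}\label{eq:torsion}
Y\le n\iff Y/p\le n+1\qquad\text{if $\pi_*Y$ is $p$-power torsion.}
\end{equation}
\end{notation}

\section{Segal conjecture with coefficients}

In this section, we translate the assembly maps into statements about the Frobenius, and we give a criterion for passing to filtered colimits.

Let $\cA$ be a small spectral category and $M$ a bimodule. We abbreviate $M^{\otimes_\cA r}$ to $M^{(r)}$. Applying the Tate diagonal termwise to the cyclic bar construction gives the natural map
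\[
\varphi_M\colon\THH(\cA;M)\longrightarrow\THH(\cA;M^{(p)})^{tC_p},
\]
which is the cyclotomic Frobenius when $M=\cA$. See \cite[\S6]{KMN23} and \cite{Law21}, and \cite[\S7]{CLMPZ} for several objects. We use the following standard properties.
\begin{itemize}
\item[(F1)] Both sides are exact in $M$, by the proof of \cite[Prop.~III.1.1]{NS18}.
\item[(F2)] For an $(\cA,\cB)$-bimodule $P$ and a $(\cB,\cA)$-bimodule $Q$, cyclic invariance of $\THH$ identifies $\varphi_{P\otimes_\cB Q}$ with $\varphi_{Q\otimes_\cA P}$, naturally in $P$ and $Q$.
\item[(F3)] These constructions are lax symmetric monoidal. In particular, they are $\THH(k)$-linear when the data are linear over a commutative ring $k$.
\end{itemize}
Let $\Theta=\THH(\Z)\otimes_\Z\Fp=\THH(\Z)/p$. We need three known computations.
\begin{itemize}
\item[(C1)] We have $\pi_*\Theta=\Fp[\mu]\otimes\Lambda(\lambda)$ with $|\mu|=2p$ and $|\lambda|=2p-1$. The Frobenius identifies $\THH(\Z)^{tC_p}/p$ with $\Theta[\mu^{-1}]$ \cite{BM94,Rog99}.
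\item[(C2)] For a field $\kappa$ of characteristic $p$, we have $\pi_*\THH(\kappa)=\Omega^*_\kappa[\sigma]$ with $|\sigma|=2$ \cite{Hes96}. The Frobenius identifies $\THH(\Fp)^{tC_p}$ with $\THH(\Fp)[\sigma^{-1}]$ \cite[Cor.~IV.4.13]{NS18}. After rescaling $\mu$, the map $\Theta\to\THH(\Fp)$ sends $\mu$ to $\sigma^p$.
\item[(C3)] If $\kappa$ has finite $p$-rank, then the fiber of $\THH(\kappa)\to\THH(\kappa)^{tC_p}$ is bounded above \cite[\S5]{Mat22}.
\end{itemize}
For a $\THH(\Z)$-module $X$, we regard $X/p$ as a $\Theta$-module, and we put
\[
\overline X=X\otimes_{\THH(\Z)}\Theta/\mu .
\]
By (C1) and (F3), the class $\mu$ acts invertibly on the target of $\varphi_M/p$ when $\cA$ and $M$ are $\Z$-linear. This defines the map $\alpha_M$ of the introduction.

\begin{definition}
Put $F(M)=\fib(\varphi_M)/p$. We say that $M$ is \emph{Segal} if $F(M)$ is bounded above, and that $\cA$ is Segal if its diagonal bimodule is.
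\end{definition}

This depends only on the underlying spectral bimodule. By (F1), Segal spectral bimodules form a thick subcategory. By \eqref{eq:torsion}, $M$ is Segal if and only if $M/p$ is. For the diagonal bimodule, the following criterion is in \cite[\S2]{Mao25}.

\begin{lemma}\label{lem:segal}
A bimodule $M$ over a DG-category $\cA$ is Segal if and only if $\alpha_M$ is an equivalence and $\bTHH(\cA;M)$ is bounded above. In this case $F(M)\le n$ if and only if $\bTHH(\cA;M)\le n+2p+1$.
\end{lemma}

\begin{proof}
Write $F=F(M)$. We have $F[\mu^{-1}]=\fib(\alpha_M)$ and $F/\mu=\bTHH(\cA;M)$. If $F\le n$, then $F[\mu^{-1}]=0$ and $F/\mu\le n+2p+1$. Conversely, suppose that $F[\mu^{-1}]=0$. A nonzero $x\in\pi_iF$ has a nonzero multiple $\mu^jx$ killed by $\mu$. This gives a nonzero homotopy class of $F/\mu$ in degree $i+2pj+2p+1\ge i+2p+1$.
\end{proof}

Let $k$ be an animated ring with bounded homotopy, and let $\cA$ and $M$ be $k$-linear. Then $\varphi_M$ also induces a relative assembly map
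\[
\alpha^k_M\colon\THH(\cA;M)\otimes_{\THH(k)}k^{tC_p}\longrightarrow\HH(\cA/k;M^{(p)})^{tC_p}.
\]
It is linear over $\Z^{tC_p}$, where $p=0$, so it is an equivalence if it is one modulo $p$. We need only two facts about the equivariant constructions of \cite{Mao24}. By \cite[\S2]{Mao24}, the reduction modulo $p$ of $\HPp(\cA/k)\to\HP(\cA/k)$ is $\alpha^k_\cA$. By \cite[\S\S2, 5]{Mao24}, the map \eqref{eq:Borel} is a $p$-adic equivalence if and only if
\[
\THH(\cA)\otimes_{\THH(\Z)}\THH(\Z)^{tC_p}\longrightarrow\THH(\cA)^{tC_p}
\]
is one.

\begin{lemma}\label{lem:dictionary}
Let $\cA$ be a DG-category and $\cB=\cA\otimes_\Z\Fp$. The map \eqref{eq:Borel}, resp.\ \eqref{eq:HP}, is a $p$-adic equivalence if and only if $\alpha_\cA$, resp.\ $\alpha_\cB$, is an equivalence.
\end{lemma}

\begin{proof}
The first assertion follows from (C1). For the second, note that $\alpha^\Z_\cA/p=\alpha^{\Fp}_\cB$. The equivariant $\THH(\Fp)$-module $\Fp=\THH(\Fp)/\sigma$ is perfect. Hence $\alpha^{\Fp}_\cB$ is the base change of
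\[
\beta\colon\THH(\cB)[\sigma^{-1}]\longrightarrow\THH(\cB)^{tC_p}
\]
along $\THH(\Fp)^{tC_p}\to\Fp^{tC_p}$. This base change is conservative, since $\pi_*\THH(\Fp)^{tC_p}$ is a graded field. Finally $\alpha_\cB=\beta/p$ by (C2), and $p$ acts by zero on both sides of $\beta$.
\end{proof}

The next lemma generalizes a step in \cite[\S5]{Mao24}. We use a multiplicative norm in place of the class $v_1$, which treats all primes alike.

\begin{lemma}\label{lem:continuity}
Let $(X_i)$ be a filtered diagram of $\THH(\Z)$-modules in $\mathrm{Sp}^{BC_p}$ such that the $\overline{X_i}$ are uniformly bounded above. Then $\colim X_i^{tC_p}\to(\colim X_i)^{tC_p}$ is an equivalence modulo $p$.
\end{lemma}

\begin{proof}
Consider the $\mathbb E_\infty$-ring with $C_p$-action
\[
B=\THH(\Z;\Fp^{(p)})=\THH(\Z)\otimes_{\Z^{\otimes p}}\Fp^{\otimes p},
\]
where the last two tensor powers are over $\Sph$. The functor $V\mapsto(X\otimes_{\Z^{\otimes p}}V^{\otimes p})^{tC_p}$ on $D(\Z)$ is exact. Hence $(X\otimes_{\THH(\Z)}B)^{tC_p}=X^{tC_p}/p$, naturally in $X$. In particular, the ring map $\varphi\colon\Theta\to B^{tC_p}$ identifies $B^{tC_p}$ with $\Theta[\mu^{-1}]$.

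Nonequivariantly, $B=\Theta\otimes_\Z\Fp^{\otimes_\Z(p-1)}$ is a perfect $\Theta$-module, and $\pi_*B$ modulo nilpotents is $\Fp[\mu]$. Multiplying the $C_p$-translates of $\mu$ gives an equivariant map
\[
\nu\colon(\Sph^{2p})^{\otimes p}\longrightarrow B .
\]
Modulo nilpotents, its underlying class is a unit multiple of $\mu^p$. Let $W$ be the cofiber of the induced map $(\Sph^{2p})^{\otimes p}\otimes B\to B$. Then $W$ is a perfect $\Theta$-module with $W[\mu^{-1}]=0$, so it lies in the thick subcategory generated by $\Theta/\mu$. Therefore the spectra $X_i\otimes_{\THH(\Z)}W$ are uniformly bounded above, and $(-)^{tC_p}$ commutes with their colimit.

It remains to see that $X^{tC_p}/p$ is a natural retract of $(X\otimes_{\THH(\Z)}W)^{tC_p}$. The diagonal $\Sph^{2p}\to(\Sph^{2p})^{\otimes p}$ has a cofiber with finitely many cells, all free. So on Tate constructions $\nu$ acts as multiplication by a class $\nu_0\in\pi_{2p}B^{tC_p}$. The composite of $\nu$ with $B\to\pi_0B=\Fp$ is equivariantly null by connectivity. Thus $\nu_0$ maps to zero in the nonzero ring $\pi_*\Fp^{tC_p}$. All nonzero elements of $\pi_{2p}\Theta[\mu^{-1}]$ are units, so $\nu_0=0$. A null-homotopy of $\nu_0$ gives the retraction.
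\end{proof}

Since $\THH$ with coefficients commutes with filtered colimits, Lemmas~\ref{lem:segal} and~\ref{lem:continuity} give the following.

\begin{corollary}\label{cor:colimit}
Let $(\cA_i,M_i)$ be a filtered diagram of DG-categories with Segal bimodules. Suppose that the spectra $\bTHH(\cA_i;M_i^{(r)})$, for $r\in\{1,p\}$, are uniformly bounded above. Then $\colim M_i$ is a Segal bimodule over $\colim\cA_i$.
\end{corollary}

\section{B\"okstedt periodicity and the assembly map}

In this section, we prove Theorems~\ref{thm:A} and~\ref{thm:A2}. We work over a more general base, as this is needed in Section~\ref{sec:heart}. Let us call a $k$-linear category $\cA$ \emph{$p$-bounded above over $k$} if, for some $a$, all the $k$-modules $\cA(x,y)/p$ have Tor-amplitude $\le a$. For $k=\Z$, this says that $\cA/p$ is bounded above.

\begin{theorem}\label{thm:main}
Let $k$ be a commutative ring which is Segal, let $\cA$ be $p$-bounded above over $k$, and let $M$ be a $k$-linear bimodule. Suppose that there is an $n$ such that
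\[
\bTHH(\cA;N\otimes_\cA M)\le n
\]
for every $k$-linear bimodule $N\le0$. Then $M$ is Segal.
\end{theorem}

We first treat bimodules of finite Tor-amplitude.

\begin{proposition}\label{prop:cells}
Let $k$ and $\cA$ be as in Theorem~\ref{thm:main}. A $k$-linear bimodule of Tor-amplitude $\le n$ over $\cA^e$ is Segal.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lazard}, the bimodule is a filtered colimit of bimodules $P_i$, each a finite extension of cells $\Sigma^j\cA(-,x)\otimes_k\cA(y,-)$ with $j\le n$. By cyclic invariance, $\bTHH(\cA;P_i^{(r)})$ is a finite extension of spectra
\[
\Sigma^j\,\bTHH(k)\otimes_kV_1\otimes_k\dots\otimes_kV_r,\qquad j\le rn,
\]
where each $V_s$ is a morphism complex of $\cA$. By Lemma~\ref{lem:segal}, we have $\bTHH(k)\le b$ for some $b$. Applying \eqref{eq:torsion} $r$ times, we see that these spectra are $\le b+r(a+n)$.

By Corollary~\ref{cor:colimit}, it now suffices to show that the cells are Segal. If $\cA=k$, this is the hypothesis on $k$, so the proposition holds in that case. In general, (F2) reduces us to the $k$-module $\cA(y,x)$, viewed as a bimodule over $k$. The case $\cA=k$ applies to $\cA(y,x)/p$, and we are done.
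\end{proof}

The hypothesis of Theorem~\ref{thm:main} does not bound the Tor-amplitude of $M$, as one sees for $k=\Z$ and $M=\cA=\Fp$. We get around this by changing the linear structure.

\begin{construction}\label{cons:sharp}
The $\infty$-category of spectral $\cA$-bimodules is linear over $k\otimes_\Sph k$. Modules in it over the $(k\otimes_\Sph k)$-algebra $k$ are the $k$-linear bimodules. There are two maps of $(k\otimes_\Sph k)$-algebras
\[
\iota_1,\iota_2\colon k\longrightarrow k\otimes_{k\otimes_\Sph k}k=\THH(k).
\]
Extending scalars on a $k$-linear bimodule $M$ along $\iota_2$ gives the $\THH(k)$-module $k\otimes_{k\otimes_\Sph k}M$ in spectral bimodules. We put
\[
M^\sharp=\bTHH(k)\otimes_{\THH(k)}\bigl(k\otimes_{k\otimes_\Sph k}M\bigr),
\]
and we regard it as a $k$-linear bimodule by restriction along $\iota_1$.
\end{construction}

\begin{lemma}\label{lem:sharp}
Let $M$ and $N$ be $k$-linear bimodules.
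\begin{enumerate}
\item We have $N\otimes_{\cA^e}M^\sharp\simeq\bTHH(\cA;N\otimes_\cA M)$.
\item As a spectral bimodule, $M/p$ is a retract of $M^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
With the structure given by $\iota_1$, the bimodule $k\otimes_{k\otimes_\Sph k}M$ is induced from $M$ along $\cA\otimes_\Sph\cA^{\mathrm{op}}\to\cA^e$. Hence
\[
N\otimes_{\cA^e}(k\otimes_{k\otimes_\Sph k}M)\simeq N\otimes_{\cA\otimes_\Sph\cA^{\mathrm{op}}}M\simeq\THH(\cA;N\otimes_\cA M).
\]
The two copies of $k$ in $\THH(k)$ act through $N$ and through $M$, which is the usual $\THH(k)$-module structure. This proves (1).

The underlying spectral bimodule of $M^\sharp$ may equally be computed by restricting along $\iota_2$. It therefore underlies $\bTHH(k)\otimes_kM$. Since $\Theta\to\Fp$ factors through $\Theta/\mu$, we have $k$-linear maps
\[
k/p\longrightarrow\THH(k)/p\longrightarrow\bTHH(k)\longrightarrow\HH(k/\Z)/p\longrightarrow k/p.
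\]
Their composite is the identity, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sharp}(1), the bimodule $M^\sharp$ has Tor-amplitude $\le n$. It is Segal by Proposition~\ref{prop:cells}. Its spectral retract $M/p$ is then Segal, and hence so is $M$.
\end{proof}

\begin{theorem}\label{thm:iff}
Let $\cA$ be a DG-category with $\cA/p$ bounded above. The following are equivalent.
\begin{enumerate}
\item For every bounded above bimodule $M$, the spectrum $\bTHH(\cA;M)$ is bounded above.
\item Every bounded above bimodule is Segal.
\end{enumerate}
When they hold, $\cA$ is Segal and \eqref{eq:Borel} is a $p$-adic equivalence.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:segal} shows that (2) implies (1). Assume (1). By considering direct sums, we find an $n$ such that $\bTHH(\cA;L)\le n$ for every $L\le0$. We take $k=\Z$, so that $\cA^\sharp$ has Tor-amplitude $\le n$.

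Let $M,N\le0$ be bimodules, and put $L=N\otimes_\cA\cA^\sharp\otimes_\cA M$. Each value of $L$ has the form $(M'\otimes_\Z N')\otimes_{\cA^e}\cA^\sharp$, where $M'$ and $N'$ are the one-sided modules obtained by fixing one variable in $M$ and in $N$. As $M'\otimes_\Z N'\le1$, we get $L\le n+1$, and so $\bTHH(\cA;L)\le2n+1$. By Theorem~\ref{thm:main}, the bimodule $\cA^\sharp\otimes_\cA M$ is Segal. It has $M/p$ as a spectral retract by Lemma~\ref{lem:sharp}(2). This proves (2).

For the last assertion, apply (2) to $\cA/p$ and use Lemmas~\ref{lem:segal} and~\ref{lem:dictionary}.
\end{proof}

The Postnikov filtrations of $\Theta/\mu$ and $\bTHH(\Fp)$ relate the condition to ordinary Hochschild homology.

\begin{remark}\label{rem:postnikov}
The spectrum $\bTHH(\cA;M)$ is an extension of $\HH(\cA/\Z;M)/p$ by its $(2p-1)$-fold suspension. If $\cA$ and $M$ are $\Fp$-linear, then $\bTHH(\cA;M)$ is also a finite extension of the spectra $\Sigma^j\HH(\cA/\Fp;M)$ with $0\le j\le2p-1$, by (C2).
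\end{remark}

\begin{corollary}\label{cor:dim}
Let $\cA$ be a DG-category. Suppose that $\cB=\cA\otimes_\Z\Fp$ is $\le a$ and has weak Hochschild dimension $\le d$ over $\Fp$. Then $F(\cA)$ and $F(\cB)$ are $\le a+d-2$, and \eqref{eq:HP} and \eqref{eq:Borel} are $p$-adic equivalences.
\end{corollary}

\begin{proof}
We have $\HH(\cA/\Z;M)/p=\HH(\cB/\Fp;M\otimes_\Z\Fp)$. By Remark~\ref{rem:postnikov}, Theorem~\ref{thm:main} applies to the diagonal of $\cA$ over $\Z$ and to the diagonal of $\cB$ over $\Fp$. The same remark shows that $\bTHH(\cA)$ and $\bTHH(\cB)$ are $\le a+d+2p-1$. We conclude by Lemmas~\ref{lem:segal} and~\ref{lem:dictionary}.
\end{proof}

\begin{example}
The bound is attained by $\Z[x_1,\dots,x_d]$. For a group $G$, we have $\HH_*(\Fp[G]/\Fp;M)=H_*(G;M^{\mathrm{ad}})$, so the corollary applies to $\Z[G]$ when $G$ has finite homological dimension over $\Fp$. An $\Fp$-algebra $B\le0$ with $\pi_0B=\Fp$ has weak Hochschild dimension $\le0$, by the normalized bar complex. Thus the corollary applies to $C^*(X;\Z)$ for every connected space $X$.
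\end{example}

The comparison of \cite[\S4]{Mao24} over a general base improves in the same way.

\begin{proposition}\label{prop:base}
Let $k$ be an animated ring with bounded homotopy, and let $\cA$ be $p$-bounded above over $k$. If $M$ is a $k$-linear bimodule such that $M/p$ has Tor-amplitude bounded above over $\cA^e$, then $\alpha^k_M$ is an equivalence. If this holds for $M=\cA$, then $\HPp(\cA/k)\to\HP(\cA/k)$ is a $p$-adic equivalence.
\end{proposition}

\begin{proof}
By exactness we may replace $M$ by $M/p$, and we may work with $\alpha^k/p$. Write $M=\colim P_i$ as in the proof of Proposition~\ref{prop:cells}. The estimate there, with $k/p$ in place of $\bTHH(k)$, shows that the spectra $\HH(\cA/k;P_i^{(p)})/p$ are uniformly bounded above. Hence both sides commute with this colimit, and we are reduced to cells. For $\cA=k$, the map $\alpha^k_k$ is the identity, which settles that case. In general, (F2) and (F3) reduce a cell to the $k$-module $\cA(y,x)$, to which the first case applies.
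\end{proof}

We now turn to the necessity of the hypotheses.

\begin{proposition}\label{prop:sharp}
Let $R$ be a DG-algebra. Then $\alpha_{R\otimes_\Z R}$ is an equivalence if and only if $R/p$ is bounded above. This is also the condition for $\alpha_M$ to be an equivalence for all perfect bimodules $M$.
\end{proposition}

\begin{proof}
By (F1)--(F3), it suffices to prove that, for $V\in D(\Z)$ viewed as a bimodule over $\Z$, the map $\alpha_V$ is an equivalence if and only if $V/p$ is bounded above. Sufficiency is Proposition~\ref{prop:cells}.

If $V/p$ is not bounded above, it has a retract $W=\bigoplus_{j\ge1}\Sigma^{n_j}\Fp$, where $n_j\to\infty$ and the $n_j$ are congruent modulo $2p$. The source of $\alpha_W$ has countable homotopy groups. On the other hand, $\THH(\Z;W^{(p)})$ has the equivariant retract $\bigoplus_j\THH(\Z;(\Sigma^{n_j}\Fp)^{(p)})$. The connectivity of these summands tends to infinity, so the Tate construction of the sum is $\prod_j\Sigma^{n_j}\Theta[\mu^{-1}]$. Thus the target of $\alpha_W$ has an uncountable homotopy group.
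\end{proof}

\begin{remark}
Periodicity for the diagonal alone is not enough in Theorem~\ref{thm:iff}. Gabber found an imperfect $\Fp$-algebra $R$ with $L_{R/\Fp}=0$, see \cite{Bha}. It satisfies $\HH(R/\Fp)=R$, but $\pi_0\alpha_R^{\Fp}$ is the Frobenius of $R$, which is not bijective.
\end{remark}

Theorem~\ref{thm:iff} characterizes the Segal conjecture with coefficients. We do not know whether it also characterizes the invertibility of the assembly maps.

\begin{question}
Suppose that $\cA/p$ is bounded above and that $\alpha_M$ is an equivalence for all bounded above $M$. Do the conditions of Theorem~\ref{thm:iff} hold?
\end{question}

\section{The dualizable case}

In this section, we remove compact generation. We refer to \cite{Efi24} for dualizable categories, compact morphisms, and the extension of localizing invariants to them.

Let $k$ be an animated ring with bounded homotopy, and $\cC$ a dualizable presentable stable $k$-linear $\infty$-category. Let $\cA=\cC^{\omega_1}$. The colimit functor $q\colon D(\cA)\to\cC$ has a fully faithful left adjoint $\hat y$. We regard an endofunctor $G\in\cC^\vee\otimes_{D(k)}\cC$ as the $\cA$-bimodule $\hat yGq$. This defines $\alpha_G$ and $\alpha^k_G$.

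For $G=\mathrm{id}$, these are the assembly maps of $\cC$. Indeed, $D(\cA)/\cC=D(\cB)$ for a homological epimorphism $\cA\to\cB$, and $\hat yq=\fib(\cA\to\cB)$ as a bimodule. The map of pairs $(\cA;\cB)\to(\cB;\cB)$ induces equivalences on both sides of $\varphi$. So by (F1), $\varphi_{\hat yq}$ is the Frobenius of $\fib(\THH(\cA)\to\THH(\cB))=\THH(\cC)$.

\begin{theorem}\label{thm:dualizable}
Suppose that, for all compact morphisms $f$ in $\cC$ and $g$ in $\cC^\vee$, the map $\mathrm{ev}(g\boxtimes f)/p$ factors through a $k$-module of Tor-amplitude bounded above. Then $\alpha^k_G$ is an equivalence for every compact object $G$ of $\cC^\vee\otimes_{D(k)}\cC$. If $k=\Z$, so is $\alpha_G$. In particular, if $\cC$ is smooth, then $\HPp(\cC/k)\to\HP(\cC/k)$ is a $p$-adic equivalence.
\end{theorem}

\begin{proof}
Let $\mathcal E=\cC^\vee\otimes_{D(k)}\cC$, and let $\Phi\colon\mathcal E\to\mathrm{Sp}$ be the fiber of the assembly map in question. It is exact, and its values have $p$-power torsion homotopy groups. Define $\Phi^c$ to be the composite
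\[
\mathcal E\xrightarrow{\ \hat y\ }\mathrm{Ind}(\mathcal E)\xrightarrow{\mathrm{Ind}(\Phi)}\mathrm{Ind}(\mathrm{Sp})\xrightarrow{\colim}\mathrm{Sp}.
\]
This functor preserves colimits and agrees with $\Phi$ on compact objects. It suffices to show that $\Phi^c/p=0$.

The category $\mathcal E$ is generated under colimits by objects $z\boxtimes x$, where $x=\colim x_n$ and $z=\colim z_n$ are sequential colimits along compact morphisms. External products of compact morphisms are compact, so $\hat y(z\boxtimes x)$ is the ind-object $(z_n\boxtimes x_n)_n$. Let $\Phi_k$ denote the functor $\Phi$ for the category $D(k)$. By (F2) and (F3),
\[
\Phi^c(z\boxtimes x)/p=\colim_n\Phi_k\bigl(\mathrm{ev}(z_n\boxtimes x_n)/p\bigr).
\]
Each transition map factors through $\Phi_k(V)$ for some $V$ of Tor-amplitude bounded above. This vanishes by Proposition~\ref{prop:base}, resp.\ Proposition~\ref{prop:cells}.
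\end{proof}

\begin{remark}
The condition tentatively proposed in \cite[\S4]{Mao24} is that evaluation send compact \emph{objects} to modules of bounded Tor-amplitude. It implies ours when $\mathcal E$ is compactly generated. We do not know whether it suffices in general.
\end{remark}

\section{Bounded $t$-structures}\label{sec:heart}

In this section, we prove the Segal conjecture by d\'evissage to division rings. The intermediate objects are coconnective algebras, as in the d\'evissage for $K$-theory of Burklund--Levy \cite{BL23}.

\begin{definition}
Let $D$ be a division ring of characteristic $p$, and $\kappa$ a central subfield. We write $\dim(D,\kappa)\le d$ if $\HH(D/\Fp;N)\le d$ for every discrete $D\otimes_\kappa D^{\mathrm{op}}$-module $N$.

A \emph{residue division ring} of an abelian category $\cH$ is the endomorphism ring of a simple object in a Serre quotient of $\cH$. If a division ring $D$ is an algebra over a commutative ring $R$, we let $\kappa_D$ be the subfield generated by the image of $R$.
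\end{definition}

\begin{theorem}\label{thm:heart}
Let $R$ be a commutative ring, and $\cC$ a small $R$-linear stable $\infty$-category with a bounded $t$-structure whose heart $\cH$ is Noetherian. Suppose that $\dim(D,\kappa_D)\le d$ for every residue division ring $D$ of $\cH$ of characteristic $p$. Then $\cC$ is Segal, and $F(\cC)\le d-2$.
\end{theorem}

The essential case is that of a single simple object.

\begin{proposition}\label{prop:coconnective}
Let $B\le0$ be an $\mathbb E_1$-$R$-algebra such that $D=\pi_0B$ is a division ring of characteristic $p$ with $\dim(D,\kappa_D)\le d$. Then $F(B)\le d-2$.
\end{proposition}

\begin{proof}
Write $\kappa=\kappa_D$ and $e=d+2p-1$. Since $\HH_*(D/\Fp;D\otimes_\kappa D)=\Omega_\kappa^*\otimes_\kappa D$, the field $\kappa$ has $p$-rank $\le d$. It is Segal by (C3).

Let $\cN$ be the class of $\Z$-linear $D$-bimodules $N\le0$ such that $\kappa$ acts centrally on $\pi_*N$. By the K\"unneth formula, it is closed under $\otimes_D$. We claim that every $N\in\cN$ is Segal and satisfies $\bTHH(D;N)\le e$.

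The bound holds for discrete $N$ by Remark~\ref{rem:postnikov}. It follows in general because $N=\colim_m\tau_{\ge-m}N$. A discrete $N\in\cN$ is $\kappa$-linear, and $N'\otimes_DN\in\cN$ for every $\kappa$-linear $N'\le0$. So Theorem~\ref{thm:main}, with $k=\kappa$, shows that $N$ is Segal. Hence bounded objects of $\cN$ are Segal. Corollary~\ref{cor:colimit}, applied to the $\tau_{\ge-m}N$, finishes the proof of the claim.

There is a map of DG-algebras $D=\tau_{\ge0}B\to B$. Both $B$ and $J=\Sigma\cofib(D\to B)$ lie in $\cN$. The skeletal filtration of the bar resolution relative to $D$ writes the diagonal bimodule as $B=\colim B_n$, with successive cofibers
\[
L_n=B\otimes_DJ^{\otimes_Dn}\otimes_DB,\qquad n\ge0.
\]
Put $N_n=J^{\otimes_Dn}\otimes_DB\in\cN$. By (F2), the map $\varphi_{L_n}$ over $B$ is the map $\varphi_{N_n}$ over $D$. So each $L_n$ is Segal, and hence so is each $B_n$. Cyclic invariance also gives
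\[
\bTHH(B;L_{n_1}\otimes_B\dots\otimes_BL_{n_r})\simeq\bTHH(D;N_{n_1}\otimes_D\dots\otimes_DN_{n_r})\le e.
\]
Thus $\bTHH(B;B_n^{(r)})\le e$ for all $n$ and all $r\ge1$. By Corollary~\ref{cor:colimit}, $B$ is Segal. As $\bTHH(B)\le e$, Lemma~\ref{lem:segal} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heart}]
Call a DG-category $\cA$ \emph{good} if $F(\cA)\le d-2$. Good categories are closed under extensions, since $\THH$ is localizing \cite{BM12}. They are closed under filtered colimits, by Lemma~\ref{lem:segal} and Corollary~\ref{cor:colimit}.

For a Serre subcategory $\cS\subseteq\cH$, let $\cC_\cS\subseteq\cC$ consist of the objects whose homotopy objects lie in $\cS$. By Zorn's lemma, there is a maximal $\cS$ such that $\cC_\cS$ is good. The quotient $\cC/\cC_\cS$ has a bounded $t$-structure with heart $\cH/\cS$, and the quotient functor is $t$-exact \cite[Prop.~2.20]{AGH19}.

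Suppose that $\cS\ne\cH$. The Noetherian category $\cH/\cS$ then has a simple object $s$. Its endomorphism algebra $B$ in $\cC/\cC_\cS$ is $\le0$, and $\pi_0B$ is a residue division ring. If $\pi_0B$ has characteristic $p$, then $B$ is good by Proposition~\ref{prop:coconnective}. Otherwise $p$ is invertible in $B$, and $F(B)=0$. Let $\cS'$ be the preimage in $\cH$ of the Serre subcategory generated by $s$. Then $\cC_{\cS'}/\cC_\cS\simeq\Perf(B)$, so $\cC_{\cS'}$ is good. This contradicts maximality.
\end{proof}

\begin{lemma}\label{lem:division}
If $D$ is finite-dimensional over $\kappa$, and $\kappa$ has $p$-rank $\le d$, then $\dim(D,\kappa)\le d$.
\end{lemma}

\begin{proof}
Let $\kappa'$ be the center of $D$. It is finite over $\kappa$, so it has the same $p$-rank. Filtering $N$, we may assume that it is killed by a maximal ideal $\mathfrak n$ of the Artinian ring $\kappa'\otimes_\kappa\kappa'$. The two actions of $\kappa'$ on $\HH_*(D/\Fp;N)$ agree. So these groups vanish unless $\mathfrak n$ is the kernel of the multiplication map. In that case $N$ is a module over the semisimple ring $D\otimes_{\kappa'}D^{\mathrm{op}}$, hence a retract of a free one. Finally, $\HH_*(D/\Fp;D\otimes_{\kappa'}D)=\Omega^*_{\kappa'}\otimes_{\kappa'}D$.
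\end{proof}

\begin{corollary}\label{cor:coh}
Let $R$ be a commutative Noetherian ring whose residue fields of characteristic $p$ have $p$-rank $\le d$, and let $\Lambda$ be a module-finite $R$-algebra. Then $F(\cC)\le d-2$ in each of the following cases:
\begin{enumerate}
\item $\cC=D^b(\operatorname{mod}\Lambda)$;
\item $\cC=\Perf(\Lambda)$, if $\Lambda_\fp$ has finite global dimension for all primes $\fp\ni p$;
\item $\cC=D^b_{\mathrm{coh}}(X)$, for a Noetherian scheme $X$ whose residue fields of characteristic $p$ have $p$-rank $\le d$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $s$ be a simple object of $\operatorname{mod}\Lambda/\cS$, with $D=\End(s)$ and $\fp=\ker(R\to D)$. By Theorem~\ref{thm:heart} and Lemma~\ref{lem:division}, it suffices to show that $D$ is finite over $\kappa_D=\kappa(\fp)$.

Represent $s$ by a module $M$ with no nonzero submodule in $\cS$. Every nonzero submodule of $M$ also represents $s$. Elements of $\fp$ act on $M$ with image in $\cS$, hence by zero. Elements outside $\fp$ act with kernel in $\cS$, hence injectively. So $M$ embeds in $M_\fp$, which is finite-dimensional over $\kappa(\fp)$. Shrinking $M$, we may assume that $M_\fp$ is a simple $\Lambda_\fp$-module. Then $M'_\fp=M_\fp$ for all nonzero $M'\subseteq M$. Hence $D=\colim_{M'}\Hom_\Lambda(M',M)$ embeds in $\End_{\Lambda_\fp}(M_\fp)$.

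(2) A finitely generated $\Lambda$-module killed by a power of $p$ has finite projective dimension at every prime of $R$. By quasi-compactness of $\operatorname{Spec}R$, it has finite projective dimension. So $p$ is invertible on $D^b(\operatorname{mod}\Lambda)/\Perf(\Lambda)$, and $F$ vanishes on this quotient.

(3) By localization, $U\mapsto F(D^b_{\mathrm{coh}}(U))$ satisfies Zariski Mayer--Vietoris. Spectra $\le d-2$ are closed under limits, so the claim follows from (1).
\end{proof}

\section{Comparison to regularity}

In this section, we decide for which commutative Noetherian rings the assembly maps are equivalences. The obstruction is that the target of $\alpha$ contains infinite sums which the source lacks.

\begin{theorem}\label{thm:converse}
Let $R$ be a commutative Noetherian ring.
\begin{enumerate}
\item The map $\alpha_R$ is an equivalence if and only if, for every prime $\fp\ni p$, the ring $R_\fp$ is regular and $\kappa(\fp)$ has finite $p$-rank.
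\item The map $\alpha_{R\otimes_\Z\Fp}$ is an equivalence if and only if $R$ is $p$-torsion-free and $R/pR$ is regular with residue fields of finite $p$-rank.
\end{enumerate}
\end{theorem}

Throughout the section, $A$ denotes one of the animated rings $R$ and $R\otimes_\Z\Fp$. We begin with the residue fields.

\begin{proposition}\label{prop:rank}
If $\pi_0\alpha_A$ is surjective, then every residue field $\kappa$ of $\pi_0A$ of characteristic $p$ has finite $p$-rank.
\end{proposition}

\begin{proof}
Suppose not. The differentials of elements of $\pi_0A$ span $\Omega^1_\kappa$. So there are $x_1,x_2,\ldots\in\pi_0A$ whose images are part of a $p$-basis of $\kappa$. Let $\kappa_n$ be obtained from $\kappa$ by adjoining all $p$-power roots of the members of this $p$-basis other than $x_1,\dots,x_{2pn}$. Then $x_1,\dots,x_{2pn}$ is a $p$-basis of $\kappa_n$. By (C3), $\alpha_{\kappa_n}$ is an equivalence.

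The Frobenius of $\THH(\Sph[x])$ lifts to $\THH(\Sph[x])^{hC_p}$ by \cite[Lem.~IV.3.1]{NS18}. Apply this lift to $dx\in\pi_1\THH(\Sph[x])$, and substitute $x_i$ for $x$. We get classes $e_i\in\pi_1\THH(A)^{hC_p}$ whose images in the Tate construction are $\varphi(dx_i)$.

For $i>2pn$, the image of $e_i$ in $\pi_1\THH(\kappa_n)^{hC_p}$ is zero. Indeed, it comes from the perfect ring $S=\Fp[x^{1/p^\infty}]$. We have $\pi_*\mathrm{TC}^-(S)=W(S)[u,v]/(uv-p)$ with $|u|=2$ and $|v|=-2$ \cite[Prop.~6.2]{BMS19}. So $\THH(S)^{hC_p}=\mathrm{TC}^-(S)/pv$ is concentrated in even degrees.

The products $e_1\cdots e_{2pj}$ define an equivariant $\THH(\Z)$-linear map
\[
Y=\bigoplus_{j\ge1}\Sigma^{2pj}\THH(\Z)\longrightarrow\THH(A).
\]
Its composite with $\THH(A)\to\THH(\kappa_n)$ factors through the projection onto the first $n$ summands. The connectivity of the summands tends to infinity, so $Y^{tC_p}/p=\prod_j\Sigma^{2pj}\Theta[\mu^{-1}]$. Let $w\in\pi_0(\THH(A)^{tC_p}/p)$ be the image of $(\mu^{-j})_j$. The image of $w$ for $\kappa_n$ is $\alpha_{\kappa_n}$ applied to $\sum_{j\le n}\mu^{-j}dx_1\cdots dx_{2pj}$.

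By assumption, $w=\alpha_A(\mu^{-m}z)$ for some $m\ge0$ and $z\in\pi_{2pm}(\THH(A)/p)$. Use the injectivity of $\alpha_{\kappa_n}$, and then the multiplication map $\THH(\kappa_n)\otimes_\Z\Fp\to\THH(\kappa_n)$. We find that
\[
\sum_{j=1}^n\sigma^{-pj}dx_1\cdots dx_{2pj}\ \in\ \sigma^{-pm}\,\Omega^*_{\kappa_n}[\sigma]\subseteq\Omega^*_{\kappa_n}[\sigma^{\pm1}].
\]
This is false for $n>m$.
\end{proof}

Now fix a maximal ideal $\fm\ni p$ of $\pi_0A$, with residue field $\kappa$. For a finite sequence $g=(g_1,\dots,g_m)$ of generators of $\fm$, we put
\[
Y_g=\THH(A)/(p,g_1,\dots,g_m).
\]
We shall compute the length of the $\pi_0A$-module $\pi_0(Y_g[\mu^{-1}])$ in two ways.

\begin{proposition}\label{prop:baire}
If $\alpha_A$ is an equivalence, then $\pi_0(Y_g[\mu^{-1}])$ has finite length.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:rank} and (C2), each $\pi_i\THH(\kappa)$ is finite-dimensional over $\kappa$. The same holds for $G=\kappa\otimes_A\kappa$, since $A$ is Noetherian. The ring $\THH(A;\kappa)=\kappa\otimes_{A\otimes_\Sph\kappa}\kappa$ is a connective $G$-algebra, and $\THH(A;\kappa)\otimes_G\kappa=\THH(\kappa)$. The Postnikov filtration of $G$ now shows that each $\pi_i\THH(A;\kappa)$ is finite-dimensional.

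By d\'evissage, $\THH(A)\otimes_AN$ has homotopy groups of finite length whenever $\pi_*N$ has finite length and is supported at $\fm$. This applies to $Y_g$. So $L=\pi_0(Y_g[\mu^{-1}])$ is a countable union of submodules of finite length.

By the definition of the Tate diagonal, $\varphi(g_i)$ is the image of the class $g_i^{\otimes p}\in\pi_0\THH(A)^{hC_p}$, whose underlying class is $g_i^p$. Consider the equivariant $\THH(A)$-module
\[
X=\THH(A)/(p,g_1^{\otimes p},\dots,g_m^{\otimes p}).
\]
It is connective, with homotopy groups of finite length. The map $\alpha_A$ induces an $A$-linear equivalence $Y_g[\mu^{-1}]\simeq X^{tC_p}$, where $A$ acts on the target through $\varphi$. Moreover, $X^{tC_p}=\lim_n(\tau_{\le n}X)^{tC_p}$ by \cite[Lem.~I.2.6]{NS18}.

The layers of this tower have as homotopy groups the Tate cohomology groups $\hat H^*(C_p;\pi_nX)$. These are modules of finite length over $\pi_0A/p\pi_0A$, supported at $\fm$. The action of $\pi_0A$ through $\varphi$ is the usual action restricted along the Frobenius. Since $[\kappa:\kappa^p]<\infty$, they have finite length for this action as well. The Mittag-Leffler condition therefore holds, and $L=\lim_nL_n$ for a tower of modules $L_n$ of finite length.

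Give $L$ the limit topology, which is completely metrizable. A submodule of finite length injects into some $L_n$, so it is discrete, and hence closed. By Baire's theorem, some submodule of finite length is open. An open submodule contains the kernel of some $L\to L_n$, so it has finite colength. Thus $L$ has finite length.
\end{proof}

Choose $x_1,\dots,x_n\in\fm$ lifting a basis of $\fm/\fm^2$. Let $K=A_\fm/(x_1,\dots,x_n)$ be the Koszul complex, an animated ring with $\pi_0K=\kappa$. A relation among the $x_i$ gives rise to infinitely many divided powers. Classes of this kind were used in \cite{AV92} to show that singular algebras have unbounded Hochschild homology. We have to lift them to $Y_g$ and show that they stay independent after inverting $\mu$.

\begin{proposition}\label{prop:infinite}
If $\pi_1K\ne0$, then $\pi_0(Y_g[\mu^{-1}])$ has infinite length for some $g$.
\end{proposition}

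\begin{proof}
We place $A$ between a quadric and a square-zero extension of $\kappa$.

\emph{The quadric.} Choose $y\in\pi_1(A/(x_1,\dots,x_n))$ with nonzero image in $\pi_1K$. It comes from $\pi_0\fib(A^n\to A)$, that is, from elements $a_1,\dots,a_n$ together with a null-homotopy of $f=\sum a_ix_i$. The $a_i$ lie in $\fm$, since the $x_i$ are independent modulo $\fm^2$. Extend $(x,a)$ to a sequence $g$ of generators of $\fm$.

Let $P$ be the polynomial ring over $\Z$ on the symbols $g_i$, augmented by $g_i\mapsto0$, with augmentation ideal $\mathfrak n$. Put $Q=P\otimes_{\Z[t]}\Z$, where $t$ maps to $f\in\mathfrak n^2$ and to $0\in\Z$. The null-homotopy defines a map $Q\to A$, and $y$ comes from $\pi_1(Q/(x_1,\dots,x_n))$. We write
\[
\Z[\epsilon]=Q\otimes_P\Z=\Z\otimes_{\Z[t]}\Z.
\]
This is the free animated ring on a class of degree $1$, and its homotopy is $\Z\oplus\Z[1]$.

\emph{The square-zero extension.} The ring $\tau_{\le1}K$ is a square-zero extension of $\kappa$, classified by a map $L_{\kappa/\Z}\to(\pi_1K)[2]$. This map is null, because $L_{\kappa/\Z}$ is a complex of vector spaces in degrees $0$ and $1$. So there is a map $K\to\kappa[\epsilon]=\kappa\oplus\kappa[1]$ which is the identity on $\pi_0$ and does not kill $y$.

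All the $g_i$ vanish in $\pi_0\kappa[\epsilon]$. Hence $Q/(x_1,\dots,x_n)\to\kappa[\epsilon]$ factors through $\Z[\epsilon]$. The resulting map $\Z[\epsilon]\to\kappa[\epsilon]$ is nonzero on $\pi_1$, so it identifies $\kappa[\epsilon]$ with $\kappa\otimes_\Z\Z[\epsilon]$. We obtain a commutative diagram
\[
\begin{array}{ccccc}
&&\Z\otimes_Q\Z&\xrightarrow{\ u\ }&\kappa\otimes_{\kappa[\epsilon]}\kappa\\[2pt]
&&\big\downarrow&&\big\downarrow\\[2pt]
\THH(Q)\otimes_P\Fp&\xrightarrow{\ v\ }&\THH(Q;\Fp)&\longrightarrow&\THH(\kappa[\epsilon];\kappa)\\[2pt]
\big\downarrow&&\big\downarrow&&\big\|\\[2pt]
Y_g=\THH(A)\otimes_P\Fp&\longrightarrow&\THH(A;\kappa)&\longrightarrow&\THH(\kappa[\epsilon];\kappa).
\end{array}
\]
The upper vertical maps come from the natural map $C\otimes_BC\to C\otimes_{B\otimes_\Sph C}C=\THH(B;C)$, defined for any map $B\to C$ of animated rings.

We have $\kappa[\epsilon]\otimes_\Sph\kappa=\kappa[\epsilon]\otimes_\kappa(\kappa\otimes_\Sph\kappa)$, and the bar construction $\kappa\otimes_{(-)}\kappa$ preserves coproducts of augmented $\kappa$-algebras. Therefore
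\[
\pi_*\THH(\kappa[\epsilon];\kappa)=\Omega^*_\kappa[\sigma]\otimes_\kappa\Gamma,\qquad\Gamma=\pi_*(\kappa\otimes_{\kappa[\epsilon]}\kappa).
\]
Here $\Gamma$ is one-dimensional in each even degree $\ge0$. The upper right vertical map is the inclusion of $1\otimes\Gamma$, and $\mu$ acts as $\sigma^p\otimes1$.

\emph{The map $u$ is nonzero in each even degree $\ge0$.} Let $E=\Z\otimes_P\Z$. The bar construction preserves pushouts of augmented rings, so
\[
\Z\otimes_Q\Z=E\otimes_{\Z\otimes_{\Z[t]}\Z}\Z,\qquad \Z\otimes_{\Z[\epsilon]}\Z=(\Z\otimes_Q\Z)\otimes_E\Z .
\]
The free generator of $\Z\otimes_{\Z[t]}\Z$ maps to the class of $f$ in $\pi_1E=\mathfrak n/\mathfrak n^2$, which is zero. So $\Z\otimes_{\Z[t]}\Z\to E$ factors through $\Z$, and $\Z\otimes_Q\Z$ is a sum of shifts of $E$ as an $E$-module. Hence $\Z\otimes_Q\Z\to\Z\otimes_{\Z[\epsilon]}\Z$ is surjective on homotopy groups. The claim follows, as $\Gamma=\kappa\otimes_\Z\pi_*(\Z\otimes_{\Z[\epsilon]}\Z)$.

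\emph{The map $v$ has a section.} Since $Q=P\otimes_{\Sph[t]}\Sph$, we have equivalences of $Q$-modules
\[
\THH(Q)=\THH(P)\otimes_{\THH(\Sph[t])}\Sph=\THH(P/\Sph[t])\otimes_PQ.
\]
For any $P$-module $H$, the map $(H\otimes_PQ)\otimes_P\Fp\to(H\otimes_PQ)\otimes_Q\Fp=H\otimes_P\Fp$ is split by the unit of $Q$. We take $H=\THH(P/\Sph[t])$.

It follows that, for every $j\ge0$, the image of $\pi_*Y_g$ contains an element $1\otimes\gamma_j$ with $0\ne\gamma_j\in\Gamma_{2j}$. The image of $\pi_0(Y_g[\mu^{-1}])$ in $\Omega_\kappa^*[\sigma^{\pm1}]\otimes_\kappa\Gamma$ then contains all the elements $\sigma^{-pj}\otimes\gamma_{pj}$. These are linearly independent over $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose that $\alpha_A$ is an equivalence. Proposition~\ref{prop:rank} gives the condition on residue fields. By Propositions~\ref{prop:baire} and~\ref{prop:infinite}, we have $\pi_1K=0$ at each maximal ideal $\fm\ni p$. Recall that a sequence in the maximal ideal of a Noetherian local ring is regular if its first Koszul homology vanishes.

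If $A=R$, then $x_1,\dots,x_n$ is a regular sequence generating $\fm R_\fm$. So $R_\fm$ is regular, and so are its localizations. If $A=R\otimes_\Z\Fp$, then $K$ is the Koszul complex of $R_\fm$ on $p$ and lifts of the $x_i$. So $p$ is a nonzerodivisor in $R_\fm$, and $R_\fm/pR_\fm$ is regular. This proves necessity in both parts.

For sufficiency, we apply Corollary~\ref{cor:coh}(2) to $R$, resp.\ to $R/pR$. We only have to check that the $p$-ranks are bounded. As $R/pR$ has finitely many minimal primes, it is enough to show that the $p$-rank of $\kappa(\fp)$ is at most that of $\kappa(\fq)$ whenever $p\in\fq\subset\fp$. We may assume that no prime lies strictly between them.

By the Krull--Akizuki theorem, $(R/\fq)_\fp$ is dominated by a discrete valuation ring $V$ of $\kappa(\fq)$ whose residue field is finite over $\kappa(\fp)$. This residue field has the same $p$-rank as $\kappa(\fp)$. Lifts to $V$ of $p$-independent elements are $p$-independent in $\kappa(\fq)$: a linear relation over $\kappa(\fq)^p$ among their monomials can be scaled to have coefficients in $V^p$, one of them a unit, and then reduced. This gives the inequality.
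\end{proof}

\appendix
\section{Lazard's theorem without connectivity}

For connective rings, the following is a form of Lazard's theorem, cf.\ \cite[Thm.~7.2.2.15]{Lur17}. We include a proof, since our algebras need not be connective.

\begin{lemma}\label{lem:lazard}
Let $\cB$ be a small spectral category, and $M$ a left $\cB$-module of Tor-amplitude $\le n$. Then $M$ is a filtered colimit of finite extensions of modules $\Sigma^jP$, with $P$ representable and $j\le n$.
\end{lemma}

\begin{proof}
We may assume that $n=0$. The module $M$ is the colimit of the filtered $\infty$-category of perfect modules over $M$. A full subcategory of a filtered $\infty$-category which receives a map from every object is filtered and cofinal. So it suffices to factor each map $Q\to M$, with $Q$ perfect, through a finite extension of the stated kind.

Such a map is a class $c\in\pi_0(Q^\vee\otimes_\cB M)$. Attach cells to the right module $Q^\vee$ to kill all homotopy classes of degree $\ge0$, and repeat this countably many times. We obtain a map $Q^\vee\to N$ with $N\le-1$. By assumption, $\pi_0(N\otimes_\cB M)=0$.

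The module $N$ is the filtered colimit of its finite relative subcomplexes. So $c$ vanishes in $N'\otimes_\cB M$ for one such subcomplex $N'$. Hence $c$ lifts to $Q'\otimes_\cB M$, where $Q'=\fib(Q^\vee\to N')$ is a finite extension of nonnegative shifts of representable modules. The lift factors $Q\to M$ through the dual of $Q'$, which has the required form.
\end{proof}

\end{document}
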